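# A short construction of a hedgehog of Hausdorff dimension 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give an elementary proof of Biswas's theorem that a Cantor family of commuting non-linearisable holomorphic maps can share a hedgehog of Hausdorff dimension 1. The hedgehog is a component of the set on which an explicit sequence of entire functions is bounded by 1, and the maps are limits of symmetries of these functions.*

*AMS Subject Classification: 37F50*

## 1. Introduction.

Let $f(z)=e^{2\pi i\alpha}z+O(z^2)$ be holomorphic near $0$, with $\alpha\in\mathbf R-\mathbf Q$. One calls $f$ *linearisable* if a holomorphic change of coordinate at $0$ turns it into the rotation $R_\alpha(w)=e^{2\pi i\alpha}w$. Linearisation can fail (Cremer [Cr]), but it holds for Diophantine $\alpha$ (Siegel [Si]), and the sharp arithmetic condition is that of Bruno (Yoccoz [Y]). Invariant continua exist whether or not $f$ is linearisable:

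**Theorem (Pérez-Marco, [PM1]).** *Suppose that $f$ and $f^{-1}$ are univalent near the closure of a Jordan domain $\Omega\ni0$. Then some compact connected set $K\subset\overline\Omega$ with connected complement contains $0$, meets $\partial\Omega$, and satisfies $f(K)=f^{-1}(K)=K$.*

Such a set $K$ is a *hedgehog* unless it lies in the closure of a linearisation domain. In particular it is a hedgehog whenever $f$ is non-linearisable. We quote this theorem only to fix the terminology. Our purpose is to give a short proof of the following result.

**Main Theorem (Biswas, [B2]).** *There are a Cantor set $C\subset\mathbf R$ and commuting maps $f_t(z)=e^{2\pi it}z+O(z^2)$, $t\in C$, holomorphic and univalent on a common neighbourhood of the closed unit disk $\overline{\mathbf D}$, which share a hedgehog $K\subset\overline{\mathbf D}$ of Hausdorff dimension 1. For every irrational $t\in C$ the map $f_t$ is non-linearisable.*

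In our example $\Omega=\mathbf D$, the hedgehog contains $[0,1]$, and every $t\in C$ is irrational.

The proof in [B2], like the construction of combs in [B1], lifts dynamics through Pérez-Marco's tube-log Riemann surfaces ([PM2], [PM3], [PM4]). It relies on estimates from [PM4] to control the domains of the lifted maps. Chéritat [Ch] introduced a more flexible variant based on Runge's theorem, which Biswas developed for hedgehogs in [B3, §2]. There one approximates Riemann maps by entire functions with non-vanishing derivative, checks that the approximations remain univalent on suitable domains, and obtains the dynamics from flows of entire vector fields and a normal families argument.

These are the closest earlier works, and we take an idea from each. Our building block $1-e^{-w}$ is the inverse of Pérez-Marco's uniformising map, written in the disk coordinate. Flowing along an entire vector field for a short time comes from [Ch] and [B3]. Alternating a geometric choice with the choice of a large integer is the plan of [B2], in the spirit of Anosov and Katok [AK].

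The simplification is to define both the hedgehog and the dynamics directly from one explicit recursion of entire functions. A single elementary lemma then gives both the invariance of $K$ and its thinness. We need no Riemann surfaces, Riemann maps, Runge approximation or normal families, and no description of intermediate linearisation domains. The proof uses only basic function theory and the local flow of a holomorphic vector field.

## 2. The construction.

### 2.1 The general scheme.

We write $\mathbf D_r=\{|z|<r\}$. The construction depends on real numbers $\lambda_n>0$ and integers $a_n\ge3$, for $n\geq 1$, which are chosen in section 2.2. Put $q_0=1$ and $q_n=a_1\cdots a_n$.

**2.1.1) The entire functions $P_n$.**

Define
$$
P_0(z)=z,\qquad Q_n=\frac{1-e^{-\lambda_nP_{n-1}}}{1-e^{-\lambda_n}},\qquad P_n=(Q_n)^{a_n}\qquad(n\ge1),
$$
where the exponent $a_n$ denotes a power, not an iterate. By induction:

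**(a)** $P_n$ maps $[0,1]$ into itself.

**(b)** At the origin, $Q_n$ vanishes to order $q_{n-1}$ and $P_n$ vanishes to order $q_n$.

**(c)** Every critical point of $Q_n$ is a zero of $Q_n$, and likewise for $P_n$.

For (c), note that $Q_n'(z)=0$ forces $P_{n-1}'(z)=0$. Then $P_{n-1}(z)=0$ by induction, so $Q_n(z)=0$. Consequently $P_n'=a_nQ_n^{a_n-1}Q_n'$ vanishes only at zeros of $Q_n$.

**Lemma 1.** *Let $n\ge1$, and let $S$ be a connected set containing $0$ on which $|P_n|\le1$. Then on $S$*
$$
|P_{n-1}|\le1\qquad\text{and}\qquad|\operatorname{Im}P_{n-1}|<\frac{\pi}{2\lambda_n}.
$$

**Proof.** Put $w=\lambda_nP_{n-1}$, $u=1-e^{-w}$ and $r=1-e^{-\lambda_n}$. On $S$ we have $|u|\le r<1$. So $e^{-w}=1-u$ has positive real part, that is, $\cos(\operatorname{Im}w)>0$. Since $S$ is connected and $w(0)=0$, it follows that $|\operatorname{Im}w|<\pi/2$ on $S$. Thus $-w$ is the principal logarithm of $1-u$, and
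$$
|w|=\Big|\sum_{k\ge1}\frac{u^k}{k}\Big|\le\sum_{k\ge1}\frac{r^k}{k}=\lambda_n.\qquad\diamondsuit
$$

**2.1.2) The compact set $K$.**

Let $K$ be the connected component containing $0$ of the compact set
$$
\{z\in\mathbf C:\ |P_n(z)|\le1\ \text{ for all }n\ge0\}.
$$
Then $K$ is compact and connected, and (a) gives
$$
[0,1]\subset K\subset\overline{\mathbf D}.
$$
In particular $K$ meets $\partial\mathbf D$.

The complement of $K$ is connected. Otherwise it would have a bounded component $V$, with $\partial V\subset K$. By the maximum principle every $|P_n|$ would be at most $1$ on the connected set $K\cup\overline V$. This would give $V\subset K$, which is absurd.

**2.1.3) Symmetries of $P_n$.**

By (c), the vector field
$$
X_n=2\pi i\,Q_n/Q_n'
$$
has only removable singularities, so it is entire. By (b), $X_n(z)=2\pi iz/q_{n-1}+O(z^2)$. Put
$$
M_n=1+\max_{|z|\le5}|X_n(z)|.
$$
This number depends only on $\lambda_1,\dots,\lambda_n$ and $a_1,\dots,a_{n-1}$. The only condition we shall impose on $a_n$ is
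$$
a_n>2^nM_n.\tag{1}
$$

**Lemma 2.** *If (1) holds, then for $\varepsilon=\pm1$ there is a holomorphic map $h_{n,\varepsilon}$ on $\mathbf D_4$ such that*
$$
h_{n,\varepsilon}(z)=e^{2\pi i\varepsilon/q_n}z+O(z^2),\qquad|h_{n,\varepsilon}(z)-z|\le2^{-n},\qquad P_n\circ h_{n,\varepsilon}=P_n.
$$

**Proof.** For real $s$ with $|s|<1/M_n$, a trajectory of $X_n$ starting in $\mathbf D_4$ cannot leave $\mathbf D_5$ within time $|s|$. So the time-$s$ map $\phi_s$ is defined and holomorphic on $\mathbf D_4$, and $|\phi_s(z)-z|\le M_n|s|$. It fixes $0$, with derivative $e^{sX_n'(0)}=e^{2\pi is/q_{n-1}}$. Moreover
$$
\frac{d}{ds}\,Q_n\circ\phi_s=2\pi i\,Q_n\circ\phi_s,\qquad\text{so}\qquad Q_n\circ\phi_s=e^{2\pi is}Q_n.
$$
Take $h_{n,\varepsilon}=\phi_{\varepsilon/a_n}$, and raise the last identity to the power $a_n$. $\diamondsuit$

**2.1.4) The limit dynamics.**

Assume (1) for all $n$, and let
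$$
C=\Big\{t=\sum_{n\ge1}\frac{\varepsilon_n}{q_n}:\ \varepsilon_n=\pm1\Big\}=-C.
$$
Since all $a_k\ge3$, we have $\sum_{k>n}1/q_k\le1/(2q_n)$. Hence the continuous map $(\varepsilon_n)\mapsto t$ is injective, and $C$ is a Cantor set.

Write $t_n$ for the $n$-th partial sum of $t\in C$. Then $q_nt_n$ is an integer, and
$$
0<|q_nt-q_nt_n|\le\frac{3}{2a_{n+1}}\longrightarrow0.
$$
So $t$ is irrational.

**Proposition.** *There are holomorphic maps $f_t(z)=e^{2\pi it}z+O(z^2)$ on $\mathbf D_3$, for $t\in C$, which send $\mathbf D_2$ into $\mathbf D_3$ and satisfy*
$$
f_t\circ f_{t'}=f_{t'}\circ f_t,\qquad f_{-t}\circ f_t=\mathrm{id}\qquad\text{on }\mathbf D_2.\tag{2}
$$
*In particular $f_t$ and its inverse $f_{-t}$ are univalent on $\mathbf D_2$. Moreover $f_t(K)=f_{-t}(K)=K$.*

**Proof.** *Convergence.* For $t=\sum\varepsilon_n/q_n$, define on $\mathbf D_3$
$$
F_{0,t}=\mathrm{id},\qquad F_{n,t}=h_{n,\varepsilon_n}\circ F_{n-1,t}.
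$$
Inductively $|F_{n,t}(z)-z|\le1-2^{-n}$, so $F_{n,t}$ takes values in $\mathbf D_4$ and the next composition is defined. Also $F_{n,t}(z)=e^{2\pi it_n}z+O(z^2)$ and $|F_{n,t}-F_{n-1,t}|\le2^{-n}$. Hence $F_{n,t}$ converges uniformly on $\mathbf D_3$ to a holomorphic map $f_t(z)=e^{2\pi it}z+O(z^2)$. All these maps move points by at most $1$, so they send $\mathbf D_2$ into $\mathbf D_3$.

Since $P_m$ is a function of $P_j$ whenever $j\le m$, Lemma 2 gives
$$
P_m\circ F_{n,t}=P_m\qquad\text{for all }m\ge n.\tag{3}
$$

*Commutation.* Fix $n$. By (b), there is a holomorphic coordinate $\zeta$ at $0$ with $P_n=\zeta^{q_n}$. By (3), the quotient $(\zeta\circ F_{n,t})/\zeta$ takes values in the $q_n$-th roots of unity, so it is constant. Thus in the coordinate $\zeta$ each $F_{n,t}$ is the rotation $R_{t_n}$. The identities (2) therefore hold near $0$ with $F_{n,\cdot}$ in place of $f_{\cdot}$. They extend to $\mathbf D_2$ by the identity theorem, and letting $n\to\infty$ gives (2).

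*Invariance.* The set $S=F_{n,t}(K)$ is connected and contains $0$. By (3), $|P_m|\le1$ on $S$ for all $m\ge n$. Repeated use of Lemma 1 gives the same bound for $m<n$, so $S\subset K$. As $K$ is closed, $f_t(K)\subset K$. The same holds for $-t$, and hence $K=f_t(f_{-t}(K))\subset f_t(K)$. $\diamondsuit$

### 2.2 Obtaining Hausdorff dimension 1.

It remains to choose the parameters. We write $H^s$ for $s$-dimensional Hausdorff measure.

**Lemma 3.** *Let $P$ be a non-constant entire function, and let $s>1$ and $\eta>0$. For all large $\lambda$, the set $\{z\in\overline{\mathbf D}:|\operatorname{Im}P(z)|<\pi/(2\lambda)\}$ is covered by a finite family $\mathcal A$ of open disks with*
$$
\sum_{U\in\mathcal A}\operatorname{diam}(U)^s<\eta.
$$

**Proof.** The function $P$ is locally invertible away from its critical points, of which only finitely many lie in $\overline{\mathbf D}$. So the compact set $T=\overline{\mathbf D}\cap P^{-1}(\mathbf R)$ lies in a countable union of points and smooth arcs, and $H^s(T)=0$. Cover $T$ by a finite family $\mathcal A$ of open disks satisfying the required inequality. On the compact set $\overline{\mathbf D}-\bigcup_{U\in\mathcal A}U$, the function $|\operatorname{Im}P|$ has no zero. It therefore exceeds $\pi/(2\lambda)$ there once $\lambda$ is large. $\diamondsuit$

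**Proof of Main Theorem.** We choose the parameters in the order $\lambda_1,a_1,\lambda_2,a_2,\dots$. Once $P_{n-1}$ is known, apply Lemma 3 with $P=P_{n-1}$, $s=1+1/n$ and $\eta=1/n$ to obtain $\lambda_n$ and a family of disks $\mathcal A_n$. This determines $M_n$, and we then take any integer $a_n$ satisfying (1). Section 2.1 now provides $K$, $C$ and the commuting univalent maps $f_t$.

By Lemma 1 with $S=K$, we have $|\operatorname{Im}P_{n-1}|<\pi/(2\lambda_n)$ on $K$. So every $\mathcal A_n$ covers $K$. The disks of $\mathcal A_n$ have diameter less than $n^{-1/2}$. For fixed $s>1$ and all large $n$,
$$
\sum_{U\in\mathcal A_n}\operatorname{diam}(U)^s\le\sum_{U\in\mathcal A_n}\operatorname{diam}(U)^{1+1/n}<\frac1n.
$$
Thus $H^s(K)=0$ for every $s>1$. Since $K\supset[0,1]$, its Hausdorff dimension is exactly $1$.

Suppose that some $f_t$ were linearisable. In a linearising coordinate, a short initial piece of $[0,1]\subset K$ is an arc issuing from $0$, so $K$ meets every small circle centred at $0$. Now $K$ is closed and invariant, and the orbits of the irrational rotation $R_t$ are dense in these circles. Hence $K$ contains a neighbourhood of $0$, which is impossible for a set of dimension $1$.

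Every $f_t$ is therefore non-linearisable. By section 2.1.2 and the Proposition, $K$ is a common hedgehog of the family $(f_t)_{t\in C}$, for the domain $\Omega=\mathbf D$. $\diamondsuit$

## 3. Remarks.

1. Let $\psi$ be any continuous increasing gauge function with $\psi(r)/r\to0$ as $r\to0$. Smooth arcs have zero Hausdorff $\psi$-measure, so in Lemma 3 we may also require $\sum_{U\in\mathcal A}\psi(\operatorname{diam}U)<\eta$. The resulting hedgehog has zero $\psi$-measure.

2. Given $R\ge2$, one can replace the radii $2,3,4,5$ by $R,R+1,R+2,R+3$. The maps $f_t$ are then univalent on $\mathbf D_R$, while $K$ still lies in $\overline{\mathbf D}$ and contains $[0,1]$.
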